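# Definability above S4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the normal extensions of $\mathbf{S4}$ with the projective Beth property and those with the restricted interpolation property. The two classes coincide and consist of exactly 328 logics, which we list. The proof detaches the root cluster of a frame and treats it by an argument resembling that of Santschi and Vooijs, in which frame formulas provide a small cluster that serves two sets of atoms at once.

## 1 Introduction

A theorem of Maksimova [7] states that every normal extension of $\mathbf{K4}$ has the Beth definability property. The projective form of this property, in which implicit definitions may use auxiliary atoms, is much rarer. Maksimova showed that exactly 16 superintuitionistic logics [9] and exactly 13 normal extensions of $\mathbf{Grz}$ [12] have it. She also isolated a consequence of it, the restricted interpolation property [10], and proved that the two are equivalent in both families [13].

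Above $\mathbf{S4}$, she studied the problem in [11] and proved in [14] that only finitely many logics have either property. This gives a finite list of candidates, and Maksimova and Yun [15] later showed that some candidates lack restricted interpolation. To our knowledge, the exact list has remained unknown for both properties, and it has remained open whether they are equivalent above $\mathbf{S4}$. The corresponding classification for Craig and deductive interpolation was recently completed by Santschi and Vooijs [16]. For background, see [4].

Throughout, a *logic* is a normal extension of $\mathbf{S4}$ unless stated otherwise, and bold letters denote disjoint finite tuples of atoms. We write $\varphi_1,\dots,\varphi_s\vdash_L\psi$ if $\Box\varphi_1\wedge\dots\wedge\Box\varphi_s\to\psi\in L$. A formula $\varphi(\mathbf p,\mathbf q,x)$ *implicitly defines* $x$ in $L$ if
$$\varphi(\mathbf p,\mathbf q,x),\ \varphi(\mathbf p,\mathbf q',x')\vdash_L x\leftrightarrow x'.$$
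We consider three properties of $L$.

- The *projective Beth property* (PBP, also called PB2): if $\varphi(\mathbf p,\mathbf q,x)$ implicitly defines $x$, then $\varphi\vdash_L x\leftrightarrow\theta$ for some $\theta(\mathbf p)$. The *Beth property* is the case where $\mathbf q$ is empty.
- The *restricted interpolation property* (IPR): if $\varphi(\mathbf p,\mathbf q),\psi(\mathbf p,\mathbf r)\vdash_L\eta(\mathbf p)$, then $\varphi\vdash_L\theta$ and $\theta,\psi\vdash_L\eta$ for some $\theta(\mathbf p)$.
- The *deductive interpolation property* (DIP): if $\varphi(\mathbf p,\mathbf q)\vdash_L\psi(\mathbf p,\mathbf r)$, then $\varphi\vdash_L\theta$ and $\theta\vdash_L\psi$ for some $\theta(\mathbf p)$.

We show that the PBP and the IPR are equivalent above $\mathbf{S4}$ and that exactly 328 logics have them. A rooted frame consists of its root cluster and the remaining points, which we call its *tail*. Apart from four extensions of $\mathbf{S5}$, each of the 328 logics is specified by one of eleven shapes for the tail and by four bounds on cluster sizes, taken from $\{1,2,\omega\}$.

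**Method.** Santschi and Vooijs first construct a model without regard to cluster bounds. They then use substitution instances of Fine's frame formulas [2] to show that each of two sets of formulas needs only a few points of a cluster. Finally, they choose one small set of points that is adequate for both, which is possible for the bounds $1$, $2$ and $\omega$.

Our treatment of the root cluster is similar. Here there are new difficulties. The root obeys a different bound from the other clusters, the chosen set must contain a prescribed point, and the root may be invisible to the shared atoms. We therefore construct the tail separately, using the theorem of [16], and attach a small root cluster afterwards.

The necessity of our conditions is proved by amalgamation arguments of the kind Maksimova developed in [5, 10]. This part overlaps with the necessary conditions of [11, 14, 15]. We prove it in full from the results quoted in Theorem 2.2.

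**Outline.** Section 2 defines the logics and collects the known results we use. Section 3 shows that no other logic has the IPR. Section 4 proves an interpolation theorem for tails, and Section 5 constructs the root cluster. Section 6 combines the two and states the classification.

## 2 Preliminaries

**Basic notions.** We use standard facts about relational semantics from [1]. Frames are preorders $\preceq$, and $w\prec v$ means $w\preceq v$ and $v\not\preceq w$. For a point $w$, we write ${\uparrow}w$ for the subframe it generates, $C(w)$ for its cluster, and $T(w)=\{v\mid w\prec v\}$ for its *tail*. The *skeleton* of a frame is its poset of clusters. A *model of* $\varphi$ is a model in which $\varphi$ is true at every point.

The cluster with $s$ points is $C_s$, and $\circ=C_1$. We write $X\sqcup Y$ for the disjoint union, and $X+Y$ for the frame with all of $X$ placed below all of $Y$. Every finite rooted frame is uniquely of the form $C_s+X$, where the tail $X$ may be empty.

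A *reduction* is a surjective p-morphism, and its image is a *reduct*. The following fact is immediate from the back condition.

**(R)** Let $f$ be a reduction of finite frames, $D$ a cluster of the image, and $C$ maximal among the clusters mapped into $D$. Then $f$ maps $C$ onto $D$, and the points strictly above $C$ onto those strictly above $D$. In particular, $C$ is final iff $D$ is.

**Frame formulas.** For a finite frame $F$, take atoms $a_w$ for $w\in F$. Let $\delta_F$ be the conjunction of $\bigvee_w a_w$ and the formulas
$$\neg(a_w\wedge a_v)\ \ (w\ne v),\qquad a_w\to\Diamond a_v\ \ (w\preceq v),\qquad a_w\to\neg\Diamond a_v\ \ (w\not\preceq v).$$
A model is a model of $\delta_F$ iff the truth sets of the $a_w$ are the fibres of a p-morphism to $F$.

If $r$ is a root of $F$, the *frame formula* of $F$ is $\chi_F=\neg(a_r\wedge\Box\delta_F)$. A finite frame refutes $\chi_F$ iff $F$ is a reduct of one of its rooted generated subframes [2]. If a generated submodel of a model reduces to $F$ with definable fibres, then the model refutes a substitution instance of $\chi_F$; see [16, Lemma 2.2].

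**The logics.** Table 1 defines fourteen classes $\mathcal P_i$ of non-empty finite posets. Each consists of the finite frames of a superintuitionistic logic $\Lambda_i$, possibly subject to a further condition.

| $\Lambda_i$ | Its finite frames | All of them | Those with one final point | Other subclass |
|---|---|---|---|---|
| $\mathbf{CPC}$ | antichains | $\mathcal P_3$ | $\mathcal P_1$ | $\mathcal P_2$: at most two points |
| $\mathbf{LS}$ | depth $\le2$, each point sees one final point | $\mathcal P_6$ | $\mathcal P_5$ | $\mathcal P_4$: chains |
| $\mathbf{LV}$ | depth $\le2$, each point sees at most two final points | $\mathcal P_7$ | | |
| $\mathbf{LP}_2$ | depth $\le 2$ | $\mathcal P_8$ | | |
| $\mathbf{KC}$ | each point sees one final point | $\mathcal P_{10}$ | $\mathcal P_9$ | |
| $\mathbf{IPC}$ | all posets | $\mathcal P_{11}$ | | |
| $\mathbf{LC}$ | each point generates a chain | $\mathcal P_{14}$ | $\mathcal P_{13}$ | $\mathcal P_{12}$: chains |

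*Table 1. The shapes of tails.*

As usual, $\Gamma(\Lambda,m,n)$ is the logic of the finite frames whose skeleton is a $\Lambda$-frame, whose final clusters have at most $m$ points, and whose other clusters have at most $n$ points. Let $\mathcal T(i,m,n)$ be the class of finite frames with skeleton in $\mathcal P_i$ and the same two bounds. Put
$$\mathcal K(i,m,n,k,l)=\{C_s\mid s\le k\}\cup\{C_s+X\mid s\le l,\ X\in\mathcal T(i,m,n)\},$$
where $s$ ranges over positive integers, and let $\mathrm B(i,m,n,k,l)$ be the logic of this class. We call $(i,m,n,k,l)$ *admissible* if

- $1\le i\le 11$ and $m,n,k,l\in\{1,2,\omega\}$,
- $m\le k$ and $n\le l$,
- $n=1$ if $i\le3$, and $m=1$ if $i=4$.

**Lemma 2.1.** *Let $(i,m,n,k,l)$ be admissible, and let $\mathcal T$, $\mathcal K$ and $\mathrm B$ be as above.*

1. *$\mathcal T$ is closed under non-empty upsets and reducts. Its logic is $\Gamma(\Lambda_i,m,n)$, which contains $\mathrm B$.*
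2. *$\mathcal K$ is the class of all finite rooted frames of $\mathrm B$. Distinct admissible tuples give distinct logics.*

*Proof.* (1) Each $\mathcal P_i$ has both closure properties and contains all finite rooted $\Lambda_i$-frames. By (R), reductions preserve the bounds on clusters. Each $X\in\mathcal T$ is a generated subframe of $\circ+X\in\mathcal K$.

(2) Since $m\le k$ and $n\le l$, the class $\mathcal K$ is closed under rooted generated subframes. By (1) and (R), it is then closed under reducts. So $\chi_F\in\mathrm B$ for every finite rooted $F\notin\mathcal K$. Finally, $\mathcal K$ determines the tuple. ∎

**Known results.** We quote four theorems.

**Theorem 2.2.**

1. [7] *Every logic has the Beth property.*
2. [16, Corollary 5.2] *$\Gamma(\Lambda,m,n)$ has the DIP for all $m,n\in\{1,2,\omega\}$ and $\Lambda\in\{\mathbf{CPC},\mathbf{LS},\mathbf{LV},\mathbf{LP}_2,\mathbf{KC},\mathbf{IPC}\}$.*
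3. [14] *Every logic with the IPR has the finite model property.*
4. [9, 13] *Exactly sixteen superintuitionistic logics have the IPR. Described by their frames, they are the inconsistent logic, $\mathbf{CPC}$, and, for each $i\le14$, the logic whose finite rooted frames are $\circ$ and the frames $\circ+P$ with $P\in\mathcal P_i$.*

The next implications are also known from Maksimova's work (see [4]). Their proofs are short, so we give them.

**Lemma 2.3.** *The DIP implies the PBP, and the PBP implies the IPR. If $L$ has the IPR, then so does its superintuitionistic fragment $\rho L$.*

*Proof.* Suppose that $L$ has the DIP and $\varphi$ implicitly defines $x$. Write $\varphi'=\varphi(\mathbf p,\mathbf q',x')$. Interpolating $\varphi\vdash_L\Box\varphi'\to(x\leftrightarrow x')$ gives a formula $\alpha(\mathbf p,x)$. Interpolating $\varphi'\vdash_L\Box\alpha\to(x\leftrightarrow x')$ then gives $\beta(\mathbf p,x')$. The formula $\alpha(\mathbf p,x)\wedge\beta(\mathbf p,x)$ follows from $\varphi$ and implicitly defines $x$, so the Beth property applies.

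Suppose that $L$ has the PBP and $\varphi(\mathbf p,\mathbf q),\psi(\mathbf p,\mathbf r)\vdash_L\eta(\mathbf p)$. Since $\Box\varphi\wedge\Box\psi\to\Box\eta\in L$, the formula
$$(x\to\Box\varphi\vee\Box\eta)\wedge(\neg x\to\Box\psi\wedge\neg\Box\eta)$$
implicitly defines $x$. Let $\theta(\mathbf p)$ be an explicit definition. Substituting $\top$ for $x$ gives $\varphi\vdash_L\theta$. Substituting $\Box\eta$ gives $\psi\vdash_L\Box\eta\leftrightarrow\theta$, so $\theta,\psi\vdash_L\eta$.

For the last claim, apply the IPR of $L$ to the Gödel translations of the three given formulas, obtaining $\theta(\mathbf p)$. Substituting $\Box p$ for each $p$ in $\mathbf p$ leaves the translations unchanged up to equivalence. Moreover, $\Box\theta(\Box\mathbf p)$ is $\mathbf{S4}$-equivalent to the translation of an intuitionistic formula in $\mathbf p$. That formula is the required interpolant. ∎

## 3 Amalgamating Frames

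In this section $L$ is a consistent logic with the IPR, and $\mathcal K$ is its class of finite rooted frames. By Theorem 2.2(3), $L$ is the logic of $\mathcal K$. Let $\mathcal T$ be the class of non-empty $X$ with $\circ+X\in\mathcal K$. It is closed under reducts. It also contains the tail of every non-final point in a frame from $\mathcal K$ or $\mathcal T$.

Call a reduction between rooted frames *strict* if it maps the tail into the tail. A strict reduction amounts to a surjection of the root clusters together with a reduction of the tails. An *amalgam* of reductions $f_j\colon F_j\to H$, for $j=0,1$, is a frame $G$ with reductions $g_j\colon G\to F_j$ such that $f_0g_0=f_1g_1$.

**Lemma 3.1.** *Any two strict reductions $f_j\colon F_j\to H$ in $\mathcal K$ have an amalgam in $\mathcal K$ with $g_0,g_1$ strict. Consequently, any two reductions in $\mathcal T$ with the same codomain have an amalgam in $\mathcal T$.*

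*Proof.* Take disjoint sets of atoms for $F_0$ and $F_1$, and further atoms $\mathbf p=(p_h)_{h\in H}$. Put
$$\varphi_j=\delta_{F_j}\wedge\bigwedge_{h\in H}\Big(p_h\leftrightarrow\bigvee_{f_j(w)=h}a_w\Big),\qquad \eta=\bigvee\{p_h\mid h\text{ is in the tail of }H\}.$$
Let $M_j$ be the model of $\varphi_j$ on $F_j$ in which $a_w$ is true only at $w$. In the atoms $\mathbf p$, the models $M_0$ and $M_1$ reduce to the same model on $H$. So they are models of the same $\mathbf p$-formulas.

If $\varphi_0,\varphi_1\vdash_L\eta$, then $M_0$, and hence $M_1$, is a model of a restricted interpolant. This makes $M_1$ a model of $\eta$, which it is not. Therefore some model of $\varphi_0\wedge\varphi_1$ on a frame in $\mathcal K$ refutes $\eta$. Let $G$ be generated by a maximal point refuting $\eta$.

The atoms define p-morphisms $g_j\colon G\to F_j$ with $f_0g_0=f_1g_1$. This composite sends the root cluster into the root cluster and the tail into the tail. As $f_j$ is strict, the same holds for $g_j$, so $g_j$ is a strict reduction.

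For the second claim, add a root to each of the three frames. ∎

We will use the following count, which goes back to [5].

**(D)** For $s\ge3$, let $e_0,e_1\colon C_s\to C_2$ have fibres of sizes $(s-1,1)$ and $(1,s-1)$, respectively. A set with surjections $g_0,g_1$ onto $C_s$ such that $e_0g_0=e_1g_1$ has at least $2s-2>s$ elements.

**Lemma 3.2.** *There are $k,l\in\{1,2,\omega\}$ such that $\mathcal K=\{C_s\mid s\le k\}\cup\{C_s+X\mid s\le l,\ X\in\mathcal T\}$.*

*Proof.* Let $k=\sup\{s\mid C_s\in\mathcal K\}$ and $l=\sup\{s\mid C_s+\circ\in\mathcal K\}$, with $l=1$ if $\mathcal T$ is empty. For $X\ne\emptyset$, the frame $C_s+X$ reduces to $C_s+\circ$ and to $\circ+X$. This gives the inclusion from left to right.

Conversely, let $s\le l$ and $X\in\mathcal T$. Amalgamate $C_s+\circ$ and $\circ+X$ strictly over $\circ+\circ$. The amalgam has at least $s$ roots and its tail reduces to $X$, so it reduces to $C_s+X$.

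If $k$ were finite and at least $3$, amalgamating the maps in (D) would give a larger cluster in $\mathcal K$. The same argument, with $\circ$ placed on top, applies to $l$. ∎

Assume now that $\mathcal T\neq\emptyset$, and let $\mathcal P$ be the class of posets in $\mathcal T$. Let $m$ and $n$ be the suprema of the sizes of final and non-final clusters in members of $\mathcal T$, with $n=1$ if there are no non-final clusters.

**Lemma 3.3.** *We have $m,n\in\{1,2,\omega\}$, $m\le k$ and $n\le l$. The class $\mathcal T$ consists of all finite frames with skeleton in $\mathcal P$ whose final clusters have size at most $m$ and whose other clusters have size at most $n$.*

*Proof.* *Step 1.* Let $C$ be a cluster of size $s$ in $X\in\mathcal T$. We show that $C_s+\circ\in\mathcal T$ if $C$ is non-final, and $C_s\in\mathcal T$ if $C$ is final.

If $C$ is non-final, fix $C$ pointwise, send the points strictly below $C$ into $C$, and send all other points to $\circ$. This reduces $X$ to $C_s+\circ$. If $C$ is the only final cluster, then $X$ reduces to $C_s$.

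Suppose that $C$ is one of several final clusters. Fix $C$ pointwise and send into $C$ the points that see no other final cluster. Send the points that do not see $C$ to $\circ$, and any remaining points to a new root. This reduces $X$ to $C_s\sqcup\circ$ or to $\circ+(C_s\sqcup\circ)$. In either case $C_s\sqcup\circ\in\mathcal T$.

Now amalgamate the two reductions $C_s\sqcup\circ\to\circ\sqcup\circ$, which send $C_s$ to different points. The amalgam is the disjoint union of the preimages of these two points. One part reduces to $C_s$ by $g_0$ and the other by $g_1$. Hence $C_s\in\mathcal T$.

*Step 2.* Step 1 gives $m\le k$ and $n\le l$. If $m$ or $n$ were finite and at least $3$, we could amalgamate the maps in (D) over $C_2$ or $C_2+\circ$, respectively. By (R), a maximal cluster over $C_2$ in the amalgam would exceed the bound.

*Step 3.* Skeletons are reducts, so every member of $\mathcal T$ has the stated form. For the converse, it suffices to enlarge clusters one at a time. Let $\{v\}$ be a cluster of $X\in\mathcal T$, where $s\le m$ if $v$ is final and $s\le n$ otherwise. Let $X'$ arise from $X$ by replacing $v$ with $C_s$. We show that $X'\in\mathcal T$.

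If $v$ is final, amalgamate $X\to\circ\leftarrow C_s$. Otherwise amalgamate $X\to\circ+\circ\leftarrow C_s+\circ$, where the preimages of the root are $\{u\mid u\preceq v\}$ and $C_s$. Let $W$ be the amalgam, with $f$ its map to $X$ and $g$ its other map. Define $h\colon W\to X'$ by
$$h(w)=\begin{cases}g(w)&\text{if }f(w)=v,\\ f(w)&\text{otherwise.}\end{cases}$$
This map is well defined and order-preserving. Surjectivity and the back condition are inherited from $f$ at points outside $C_s$.

For $c\in C_s$, let $f(w)=v$ and choose $w'\succeq w$ with $g(w')=c$. Then $f(w')\succeq v$. Also $f(w')\preceq v$, either because $v$ is final or because the square commutes. So $f(w')=v$ and $h(w')=c$. Thus $h$ is a reduction. ∎

**Lemma 3.4.** *$\mathcal P=\mathcal P_i$ for some $i\le11$. If $i=4$, then $m=1$.*

*Proof.* The posets in $\mathcal K$ are the finite rooted frames of $\rho L$. By Lemma 2.3 and Theorem 2.2(4), $\mathcal P=\mathcal P_i$ for some $i\le14$.

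Suppose that $i\ge12$. We adapt the familiar counterexample to interpolation on linear frames (cf. [6]). Put
$$\begin{aligned}
\varphi&=(u\wedge\neg p\to\Box q)\wedge(\neg u\to\Diamond(u\wedge\neg q)),\\
\psi&=(u\wedge p\to\Box r)\wedge(\neg u\to\Diamond(u\wedge\neg r)),\\
\eta&=t\vee\Box(\Box t\to u).
\end{aligned}$$
We claim that $\varphi,\psi\vdash_L\eta$. Suppose that $\eta$ fails at $w$ in a model of $\varphi\wedge\psi$ on a frame in $\mathcal K$. Then some $v\succ w$ satisfies $\Box t\wedge\neg u$. It sees a point $v_0$ satisfying $u\wedge\neg q$ and a point $v_1$ satisfying $u\wedge\neg r$. The first conjuncts make $p$ true at $v_0$ and false at $v_1$. Hence $\Box r$ holds at $v_0$ and $\Box q$ holds at $v_1$, so these points are incomparable. But $v$ lies in the tail, so ${\uparrow}v$ is a chain of clusters. This proves the claim.

Let $\theta(p,t,u)$ be a restricted interpolant. Consider the model $M_s$ on the chain
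$$w\prec v\prec c_s\prec\dots\prec c_0,$$
which belongs to $\mathcal K$. In $M_s$, the atom $t$ fails only at $w$, the atom $u$ holds exactly at the $c_j$, the atom $p$ holds exactly at the $c_j$ with $j$ even, and $q,r$ fail only at $c_s$.

Then $M_s$ is a model of $\varphi$ for even $s$ and of $\psi$ for odd $s$, and $\eta$ always fails at $w$. Therefore $\Box\theta$ holds at $w$ exactly when $s$ is even. However, the set of boxed subformulas of $\Box\theta$ true at $c_s$ decreases with $s$, so it is eventually constant. This set determines the truth values of all subformulas of $\Box\theta$ at $v$ and $w$, a contradiction.

Finally, suppose that $i=4$ and $m\ge2$. Then $\circ+C_2\in\mathcal T$. Consider the two reductions $\circ+C_2\to C_2$ that fix $C_2$ and send the root to different points. An amalgam in $\mathcal T$ has at most one non-final cluster. By (R), both $g_0$ and $g_1$ must send that cluster to the root, so the square does not commute. ∎

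Combining these lemmata, we obtain the following.

**Proposition 3.5.** *A consistent logic with the IPR is either $\Gamma(\mathbf{CPC},k,1)$ with $k\in\{1,2,\omega\}$, or $\mathrm B(i,m,n,k,l)$ for an admissible tuple.*

## 4 Separating Tails

From now on, fix an admissible tuple. Write $\mathcal T$, $\mathcal K$ and $L=\mathrm B(i,m,n,k,l)$ for the associated classes and logic, and put $\Gamma=\Gamma(\Lambda_i,m,n)$.

We begin with the combinatorial fact behind the bounds $1,2,\omega$. It plays the role of the Main Lemma of [16].

**Lemma 4.1 (Pairing).** *Let $b\in\{1,2,\omega\}$. Let $f_j\colon D_j\to D$, for $j=0,1$, be surjections of finite sets with $|D_j|\le b$, and let $f_0(d_0)=f_1(d_1)$. There is a set*
$$E\subseteq\{(c_0,c_1)\in D_0\times D_1\mid f_0(c_0)=f_1(c_1)\}$$
*of size at most $b$ that contains $(d_0,d_1)$ and projects onto both $D_0$ and $D_1$.*

*Proof.* The set of all such pairs works unless $b=|D_0|=|D_1|=2$ and $|D|=1$. In that case take the graph of the bijection sending $d_0$ to $d_1$. ∎

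We call such a set $E$ a *pairing* of $D_0$ and $D_1$.

Tails need not be rooted, so we describe them by global statements. A *sentence* is a Boolean combination of expressions $\forall\alpha$, where $\alpha$ is a modal formula. A model satisfies $\forall\alpha$ if $\alpha$ is true at all its points, and $\exists\alpha$ abbreviates $\neg\forall\neg\alpha$. A *$\mathcal T$-model* is a model on a frame in $\mathcal T$. For a sentence $\sigma$ and a formula $\xi$, let $\sigma^\xi$ be the formula obtained by replacing each $\forall\alpha$ with $\Box(\xi\to\alpha)$.

**Proposition 4.2.** *Suppose that the sentences $\sigma_0(\mathbf p,\mathbf q)$ and $\sigma_1(\mathbf p,\mathbf r)$ have no common $\mathcal T$-model. Then some sentence $\sigma(\mathbf p)$ is true in all $\mathcal T$-models of $\sigma_0$ and false in all $\mathcal T$-models of $\sigma_1$.*

*Proof.* *Case 1: $i\in\{3,6,7,8,10,11\}$.* Here $\mathcal T$ is closed under disjoint unions. By taking disjunctive normal forms and combining the resulting separators, we may assume that
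$$\sigma_j=\forall\alpha_j\wedge\bigwedge_s\exists\beta_{j,s},$$
with at least one existential conjunct.

By closure under disjoint unions, some $\beta=\beta_{j,s}$ is not satisfiable in any $\mathcal T$-model of $\alpha_0\wedge\alpha_1$. By symmetry, let $j=1$. Then $\alpha_0\vdash_\Gamma\Box\alpha_1\to\neg\beta$. Theorem 2.2(2) gives a deductive interpolant $\theta(\mathbf p)$, and $\sigma=\forall\theta$ is as required.

*Case 2: $i\in\{1,2,9\}$.* Let $\Gamma^+=\Gamma(\Lambda,m,n)$, where $\Lambda$ is $\mathbf{LS}$, $\mathbf{LV}$ or $\mathbf{KC}$, respectively. The non-empty tails of finite rooted $\Gamma^+$-frames are exactly the members of $\mathcal T$. For a fresh atom $t$, put
$$\alpha_j=(t\to\Box t)\wedge(\neg t\to\Diamond t\wedge\sigma_j^t).$$
Then $\alpha_0,\alpha_1\vdash_{\Gamma^+}t$. Otherwise, in a finite countermodel, the tail of a maximal point refuting $t$ would be a common $\mathcal T$-model of $\sigma_0$ and $\sigma_1$. By the DIP, there is $\theta(\mathbf p,t)$ with $\alpha_0\vdash_{\Gamma^+}\theta$ and $\theta,\alpha_1\vdash_{\Gamma^+}t$.

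For a $\mathcal T$-model $M$, let $M^+$ be obtained by making $t$ true throughout $M$ and adding a root at which all atoms are false. Its frame is a $\Gamma^+$-frame. For each formula $\beta(\mathbf p,t)$, define a sentence $\beta^*(\mathbf p)$ by sending atoms to $\forall\bot$, commuting with the Boolean connectives, and setting
$$(\Box\beta)^*=\beta^*\wedge\forall\beta(\mathbf p,\top).$$
Then $\beta$ holds at the root of $M^+$ iff $M$ satisfies $\beta^*$.

Take $\sigma=(\Box\theta)^*$. If $M$ satisfies $\sigma_0$, then $M^+$ is a model of $\alpha_0$ and hence of $\theta$, so $M$ satisfies $\sigma$. If $M$ satisfied $\sigma_1\wedge\sigma$, then $M^+$ would be a model of $\alpha_1\wedge\theta$ and hence of $t$, which is false at its root.

*Case 3: $i\in\{4,5\}$.* We first show that any reductions $f_j\colon X_j\to Z$ in $\mathcal T$ have an amalgam in $\mathcal T$. Each frame has depth at most two and a single final cluster. Let $E$ be a pairing of the final clusters of $X_0$ and $X_1$ of size at most $m$. For each non-final cluster $C$ of $X_j$, choose a set of pairs $E_C$ of size at most $n$ as follows.

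- If $f_j$ sends $C$ into a non-final cluster of $Z$, then it maps $C$ onto that cluster, by (R). Some non-final cluster $C'$ of $X_{1-j}$ has the same image. Let $E_C$ be a pairing of $C$ and $C'$.
- Otherwise, pair each point of $C$ with one final point of $X_{1-j}$ that has the same image in $Z$.

Regard these sets as clusters. The frame $(\bigsqcup_C E_C)+E$, with its two projections, is an amalgam. It belongs to $\mathcal T$ unless $i=4$ and both $X_j$ have a non-final cluster. In that case $m=1$, so those two clusters have the same image in $Z$, and we replace the two sets $E_C$ by a single pairing of them.

Since $\Gamma$ has finite depth, it is locally tabular. So there are only finitely many $\mathbf p$-sentences up to equivalence in $\mathcal T$-models. Let $\sigma$ be the conjunction of those true in all $\mathcal T$-models of $\sigma_0$.

Suppose that a $\mathcal T$-model $M_1$ satisfies $\sigma\wedge\sigma_1$. Then some $\mathcal T$-model $M_0$ of $\sigma_0$ satisfies the same $\mathbf p$-sentences as $M_1$. Sending each point to the set of $\mathbf p$-formulas true at it therefore reduces $M_0$ and $M_1$ to the same model in the atoms $\mathbf p$. Pulling both valuations back to an amalgam gives a common $\mathcal T$-model of $\sigma_0$ and $\sigma_1$, a contradiction. ∎

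## 5 Refining Root Clusters

Fix a formula $\varphi(\mathbf p,\mathbf q,x)$ with $\varphi\vdash_\Gamma x$. We will see in the next section that it suffices to consider such formulas.

Take the canonical model of $L$ in the atoms $\mathbf p,\mathbf q,x$, and let $\mathfrak M$ be the generated submodel of the points containing $\Box\varphi$. We use the following standard facts.

- Truth at a point is membership, and $w\preceq v$ iff $v$ contains all boxed formulas of $w$. In particular, distinct points of a cluster differ on an atom, so clusters are finite.
- *Compactness.* If each finite subset of a set of formulas is contained in a point of $\mathfrak M$, then so is the whole set.
- Every formula in a point of $\mathfrak M$ is satisfiable in a model of $\varphi$ on a frame in $\mathcal K$.
- Let $\bar w$ be the set of $\mathbf p$-formulas in $w$. Then $w\mapsto\bar w$ is a p-morphism into the canonical model of $L$ in the atoms $\mathbf p$. We write $\bar U$ for the image of a set $U$.

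Call a point $w$ *isolated* if $T(w)=\{v\succeq w\mid\Box\alpha\in v\}$ for some formula $\alpha$. Call a non-empty upset $U$ of $\mathfrak M$ *approximable* if every sentence true in the submodel $U$ has a $\mathcal T$-model.

**Lemma 5.1.**

1. *If $w\prec v$, then $x\in v$. Hence every point $w$ with $x\notin w$ is isolated, with $\alpha=x$.*
2. *Let $w$ be isolated and $T(w)\ne\emptyset$. Then $T(w)$ is approximable, and so is ${\uparrow}v$ for each $v\in T(w)$.*
3. *Let $w$ be isolated. Then $|C(w)|\le l$ if $T(w)\ne\emptyset$, and $|C(w)|\le k$ otherwise.*

*Proof.* Consider a model on a frame in $\mathcal K$. If a point refutes $\Box\alpha$, then the points above it that satisfy $\Box\alpha$ form an upset of the tail. If this upset is non-empty, it belongs to $\mathcal T$ by Lemma 2.1.

(1) Choose $\Box\alpha\in v\setminus w$. If $x\notin v$, then $w$ contains $\neg\Box\alpha\wedge\Diamond(\Box\alpha\wedge\neg x)$. By the observation above, $x$ then fails somewhere in a $\mathcal T$-model of $\varphi$. This contradicts $\varphi\vdash_\Gamma x$.

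(2) Let $\alpha$ witness that $w$ is isolated. If $\sigma$ is true in $T(w)$, then $w$ contains $\neg\Box\alpha\wedge\Diamond\Box\alpha\wedge\sigma^{\Box\alpha}$. The same observation gives a $\mathcal T$-model of $\sigma$.

If $\sigma$ is true in ${\uparrow}v$, then $\exists\sigma^\top$ is true in $T(w)$ and so has a $\mathcal T$-model. A rooted generated submodel of that model satisfies $\sigma$.

(3) Suppose that $T(w)\ne\emptyset$ and $|C(w)|>l$. Choose a surjection $C(w)\to C_{l+1}$ and send $T(w)$ to $\circ$. This reduces ${\uparrow}w$ to $F=C_{l+1}+\circ$. The fibres are definable in ${\uparrow}w$, because $\Box\alpha$ defines $T(w)$ and the points of $C(w)$ differ on atoms. So $\mathfrak M$ refutes a substitution instance of $\chi_F$. But $F\notin\mathcal K$, so $\chi_F\in L$, a contradiction. If $T(w)=\emptyset$, use $F=C_{k+1}$. ∎

Call $w$ *$\mathbf p$-maximal* if no $v\in T(w)$ has $\bar v\in C(\bar w)$. In that case, as in (R), the map $v\mapsto\bar v$ sends $C(w)$ onto $C(\bar w)$ and $T(w)$ onto $T(\bar w)$. The next lemma is a version of Fine's maximal point argument [3].

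**Lemma 5.2.** *If $w$ is not $\mathbf p$-maximal, then there is a $\mathbf p$-maximal $z\in T(w)$ with $\bar z=\bar w$.*

*Proof.* Let $S$ be the set of points in ${\uparrow}w$ that have the same boxed $\mathbf p$-formulas as $w$. Given a non-empty chain in $S$, consider all boxed formulas of its members, together with the formulas $\neg\Box\beta(\mathbf p)$ in $w$. By compactness, some point contains them all, and it is an upper bound in $S$.

So $S$ has a maximal element $v$. It lies in $T(w)$, since $w$ is not $\mathbf p$-maximal. As $\bar v\preceq\bar w$, there is $z\succeq v$ with $\bar z=\bar w$. This point is again maximal in $S$, so it is $\mathbf p$-maximal. ∎

We now choose the root cluster. Its points are pairs, one coordinate for each copy of $\varphi$. Condition (2) below expresses that the cluster is adequate for both copies: together with the tail, it supplies every witness that either copy needs.

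**Lemma 5.3 (Main Lemma).** *Suppose that two points of $\mathfrak M$ contain the same $\mathbf p$-formulas but disagree on $x$. Then there are points $y_0,y_1$ with $x\notin y_0$ and $x\in y_1$, upsets $U_0,U_1$, and a set $E\subseteq C(y_0)\times C(y_1)$ such that:*

1. *$(y_0,y_1)\in E$, and $\bar c_0=\bar c_1$ for all $(c_0,c_1)\in E$;*
2. *$\pi_j(E)\cup U_j={\uparrow}y_j$ for $j=0,1$, where $\pi_j$ is the $j$-th projection;*
3. *either $U_0=U_1=\emptyset$ and $|E|\le k$, or both $U_j$ are approximable, $\bar U_0=\bar U_1$ and $|E|\le l$.*

*Proof.* Let $\bar y_0=\bar z$ with $x\notin y_0$ and $x\in z$. By Lemma 5.1(1), $y_0$ is isolated. Put $U_0=T(y_0)$.

*Case 1: $y_0$ is not $\mathbf p$-maximal.* By Lemma 5.2, choose a $\mathbf p$-maximal $y_1\in T(y_0)$ with $\bar y_1=\bar y_0$. Then $x\in y_1$ by Lemma 5.1(1). Put $U_1={\uparrow}y_1$.

Both $U_j$ are approximable by Lemma 5.1(2). Since ${\uparrow}y_1\subseteq U_0\subseteq{\uparrow}y_0$, both have image ${\uparrow}\bar y_0$. As $C(y_1)$ maps onto $C(\bar y_0)$, each $c\in C(y_0)$ has a partner $c'\in C(y_1)$ with $\bar c'=\bar c$. Choose one partner for each $c$, taking $y_1$ for $y_0$, and let $E$ be the set of these pairs. Then $|E|=|C(y_0)|\le l$ by Lemma 5.1(3).

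*Case 2: $y_0$ is $\mathbf p$-maximal.* If $z$ is $\mathbf p$-maximal, put $y_1=z$. Otherwise take a $\mathbf p$-maximal $y_1\in T(z)$ with $\bar y_1=\bar z$. In both cases $x\in y_1$. Put $U_1=T(y_1)$. By $\mathbf p$-maximality, both $U_j$ have image $T(\bar y_0)$, and both $C(y_j)$ have image $C(\bar y_0)$.

We show that $y_1$ is isolated. The set $U_0$ consists of the points containing $\Box x$ and all boxed formulas of $y_0$. Each of these points contains a boxed $\mathbf p$-formula that is not in $y_0$. By compactness, there are finitely many $\mathbf p$-formulas $\Box\beta_1,\dots,\Box\beta_s\notin y_0$ such that each point of $U_0$ contains one of them.

Let $\beta$ be their disjunction, with $\beta=\bot$ if $s=0$. Then $\Box\beta$ holds throughout $U_0$ and fails throughout $C(y_0)$. Since it is a $\mathbf p$-formula, it also holds throughout $U_1$ and fails throughout $C(y_1)$. Thus $y_1$ is isolated.

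By Lemma 5.1, either both $U_j$ are empty and both $C(y_j)$ have size at most $k$, or both $U_j$ are approximable and both $C(y_j)$ have size at most $l$. Lemma 4.1 gives a pairing $E$ of $C(y_0)$ and $C(y_1)$ over $C(\bar y_0)$ that contains $(y_0,y_1)$ and obeys the relevant bound. ∎

## 6 Main Theorem

It remains to place the cluster from Lemma 5.3 below a tail supplied by Proposition 4.2.

**Theorem 6.1 (Main Theorem).** *For every admissible tuple, the logic $L=\mathrm B(i,m,n,k,l)$ has the projective Beth property.*

*Proof.* Let $\varphi(\mathbf p,\mathbf q,x)$ implicitly define $x$ in $L$. It also does so in $\Gamma\supseteq L$, which has the PBP by Theorem 2.2(2) and Lemma 2.3. So $\varphi\vdash_\Gamma x\leftrightarrow\theta_0$ for some $\theta_0(\mathbf p)$.

The formula $\varphi(\mathbf p,\mathbf q,x\leftrightarrow\theta_0)$ still implicitly defines $x$ in $L$, and it entails $x$ in $\Gamma$. If $\theta$ is an explicit definition for this formula in $L$, then $\theta\leftrightarrow\theta_0$ is one for $\varphi$. We may therefore assume that $\varphi\vdash_\Gamma x$ and use the model $\mathfrak M$ of Section 5.

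Suppose that two points of $\mathfrak M$ contain the same $\mathbf p$-formulas but disagree on $x$. Take $y_j$, $U_j$ and $E$ from Lemma 5.3. Let $\Sigma$ consist of $x$ and the subformulas of $\Box\varphi$. A prime on a formula or sentence will denote the replacement of $\mathbf q,x$ by $\mathbf q',x'$.

We first construct a tail $N$. If the $U_j$ are empty, let $N$ be empty. Otherwise, let $\sigma_j$ be the conjunction of those sentences $\forall\beta$ and $\neg\forall\beta$, for $\beta\in\Sigma$, that are true in $U_j$. We claim that $\sigma_0$ and $\sigma_1'$ have a common $\mathcal T$-model.

If not, Proposition 4.2 gives a sentence $\sigma(\mathbf p)$ that is true in all $\mathcal T$-models of $\sigma_0$ and false in all $\mathcal T$-models of $\sigma_1$. Then $\sigma$ is true in $U_0$, since otherwise approximability would give a $\mathcal T$-model of $\sigma_0\wedge\neg\sigma$. Likewise, $\sigma$ is false in $U_1$. This contradicts $\bar U_0=\bar U_1$. Let $N$ be a common $\mathcal T$-model.

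Now place $E$ as a cluster below $N$. At $(c_0,c_1)\in E$, evaluate $\mathbf p,\mathbf q,x$ as at $c_0$, and evaluate $\mathbf q',x'$ as $\mathbf q,x$ are evaluated at $c_1$. By Lemma 5.3(3), the underlying frame belongs to $\mathcal K$. We show by induction on $\beta\in\Sigma$ that, for all $(c_0,c_1)\in E$,
$$(c_0,c_1)\models\beta\iff\beta\in c_0,\qquad (c_0,c_1)\models\beta'\iff\beta\in c_1.$$
For atoms this follows from the definition and Lemma 5.3(1). The Boolean steps are immediate.

The formula $\Box\beta$ holds at $(c_0,c_1)$ iff $\beta$ holds throughout $E$ and $N$. By the induction hypothesis and the choice of $N$, this means that $\beta$ belongs to every point of $\pi_0(E)\cup U_0$. By Lemma 5.3(2), that set is ${\uparrow}y_0={\uparrow}c_0$, so the condition is equivalent to $\Box\beta\in c_0$. The argument for $\Box\beta'$ uses $\pi_1(E)\cup U_1$ in the same way.

Thus $(y_0,y_1)$ satisfies $\Box\varphi\wedge\Box\varphi'\wedge\neg x\wedge x'$ in a model on an $L$-frame. This contradicts the assumption that $\varphi$ implicitly defines $x$.

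Hence, in $\mathfrak M$, the set $\bar w$ determines whether $x\in w$. By compactness, each point $w$ containing $x$ contains a formula $\theta_w(\mathbf p)$ with $\varphi\vdash_L\theta_w\to x$. By compactness again, there are finitely many $\theta_w$ such that every point containing $x$ contains one of them. Their disjunction $\theta$ satisfies $\varphi\vdash_L x\leftrightarrow\theta$. ∎

Together with Section 3, this gives the classification.

**Corollary 6.2.** *For a normal extension $L$ of $\mathbf{S4}$, the following are equivalent.*

1. *$L$ has the projective Beth property.*
2. *$L$ has the restricted interpolation property.*
3. *$L$ is one of the logics in Table 2.*

*There are exactly 328 such logics.*

| Logic | Parameters, with $m,n,k,l\in\{1,2,\omega\}$ | Number |
|---|---|---|
| the inconsistent logic | | 1 |
| $\Gamma(\mathbf{CPC},k,1)$ | any $k$ | 3 |
| $\mathrm B(i,m,1,k,l)$ | $1\le i\le3$, $m\le k$, any $l$ | 54 |
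| $\mathrm B(4,1,n,k,l)$ | $n\le l$, any $k$ | 18 |
| $\mathrm B(i,m,n,k,l)$ | $5\le i\le11$, $m\le k$, $n\le l$ | 252 |

*Table 2. The normal extensions of $\mathbf{S4}$ with the PBP, equivalently with the IPR.*

*Proof.* Lemma 2.3 gives (1) ⇒ (2), and Proposition 3.5 gives (2) ⇒ (3). The first four logics have the DIP and hence the PBP. The others have the PBP by Theorem 6.1.

There are six pairs $m\le k$ and six pairs $n\le l$, which gives the numbers in the table. The 324 logics $\mathrm B(i,m,n,k,l)$ are distinct by Lemma 2.1. They differ from the first four because they have $\circ+\circ$ as a frame. ∎

The PBP of a modal logic is equivalent to strong surjectivity of epimorphisms in its variety [8]. Hence exactly 328 varieties of interior algebras have the strong epimorphism surjectivity property.

**Remark 6.3.** Setting all bounds to $1$ leaves $1+1+11=13$ logics, which are Maksimova's extensions of $\mathbf{Grz}$ [12]. The 49 logics with the DIP [16] are the first four in Table 2 and the 45 logics with $i\in\{1,2,3,9,11\}$, $k=m$ and, if $i\ge9$, $l=n$. The other 279 have the PBP without the DIP; an example is $\mathbf{S5}\cap\mathbf{Grz}=\mathrm B(11,1,1,\omega,1)$. Our proof that the IPR implies the PBP passes through the list, so it does not decide whether the implication holds above $\mathbf{K4}$.
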